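# A short proof of the fermionic formula for modified Hall–Littlewood polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the fermionic formula for the monomial coefficients of modified Hall–Littlewood polynomials. It starts from the definition of $P_\lambda$ by symmetrization and uses one exchange relation and the finite $q$-binomial theorem. The coefficients are produced by the computation and need not be known in advance. The same relation gives the companion formula for the transition matrix $M(e,P)$.

**Contents**

§0. Introduction

§1. Hall–Littlewood polynomials

§2. Main results

§3. Proofs of Theorems 2.1 and 2.2

References

## §0. Introduction

This paper reproves the two main theorems of Kirillov's paper [Ki], which originate in his joint work with Hatayama, Kuniba, Okado, Takagi and Yamada [HKKOTY]:

- The formula for $\mathcal P_{\lambda\mu}(t)=\sum_\eta K_{\eta\mu}K_{\eta\lambda}(t)$, the coefficient of $m_\mu$ in the modified Hall–Littlewood polynomial $Q'_\lambda$, as a sum of products of $t$-binomial coefficients ([Ki], Theorem 3.1; Theorem 2.1 below).
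- The companion formula for $\mathcal R_{\lambda\mu}(t)=\sum_\eta K_{\eta\mu}K_{\eta'\lambda}(t)$ ([Ki], Theorem 3.4; Theorem 2.2 below).

The difficulty lies in the first formula. It comes down to a Pieri rule for $h_dP_\kappa$, of which several proofs are known.

- Kirillov [Ki] starts from the Pieri rule for $e_dP_\kappa$. He checks that the proposed coefficients invert it, by evaluating an alternating sum over partitions.
- Konvalinka and Lauve [KL] use both classical Hall–Littlewood Pieri rules and an alternating sum treated case by case. Warnaar [Wa] places their results within Macdonald theory.
- The Hall algebra ([M], Chapters II and III) reduces the rule to counting subgroups of a finite abelian $p$-group, see [Bu].
- Garbali and Wheeler [GW] recover the formula from a fused lattice model.
- Lascoux ([La], §3) proves the dual rule, the expansion of $Q'_\lambda(X+1)$, by straightening.

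Lascoux's proof is the shortest of these and the closest to ours. He works with functions $Q'_\alpha$ indexed by all integer vectors, defined by truncating and symmetrizing a Laurent series. Their identification with $\sum_\eta K_{\eta\alpha}(t)s_\eta$ for a partition $\alpha$ rests on the raising operator formula. He writes $Q'_\lambda(X+1)$ as a sum of such functions and verifies the product formula by induction on both the length and the size of $\lambda$.

Our recursion (3.6) is the counterpart of his inductive step. The simplification comes from applying it directly to the monomial in the definition of $P_\kappa$, one block of equal exponents at a time. For one block the recursion is solved by the $q$-binomial theorem, and the blocks are then joined by multiplying divided powers. This removes the dual basis, the Laurent series, the raising operator formula and the induction on partitions. No Pieri rule or orthogonality relation is assumed.

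In Section 1 we fix notation and state the facts that are quoted. Section 2 contains the statements, and Section 3 the proofs.

## §1. Hall–Littlewood polynomials

### 1.1. Definition

We work over $\mathbb Q(t)$. Put

$$[m]!=\prod_{j=1}^m\frac{1-t^j}{1-t},\qquad 
\begin{bmatrix}m\\ k\end{bmatrix}=\frac{[m]!}{[k]!\,[m-k]!}\quad(0\le k\le m).$$

The finite $q$-binomial theorem ([An], Theorem 3.3) says that for commuting $y$ and $z$,

$$\prod_{j=0}^{m-1}(y+t^jz)=\sum_{k=0}^m t^{\binom k2}\begin{bmatrix}m\\ k\end{bmatrix}z^ky^{m-k}.\tag{1.1}$$

Fix $n\ge1$. For a polynomial $f$ in $x_1,\dots,x_n$, put

$$\operatorname{Sym}(f)=\frac1{\prod_{i<j}(x_i-x_j)}\sum_{w\in S_n}\operatorname{sgn}(w)\,w\Big(f\prod_{i<j}(x_i-tx_j)\Big).\tag{1.2}$$

This is a symmetric polynomial. The operator $\operatorname{Sym}$ preserves degrees and commutes with multiplication by symmetric polynomials.

All partitions indexing a polynomial $P_\lambda$ have at most $n$ parts and are padded with zeros to length $n$. We write $\lambda'$ for the conjugate partition and set $\lambda'_0=n$. Then the multiplicity of $i$ in $\lambda$ is

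$$m_i(\lambda)=\lambda'_i-\lambda'_{i+1}\qquad(i\ge0).$$

The Hall–Littlewood polynomial is ([M], Chapter III, (2.1))

$$P_\lambda=\frac{\operatorname{Sym}(x^\lambda)}{\prod_{i\ge0}[m_i(\lambda)]!}.\tag{1.3}$$

One has $P_\emptyset=1$, and the $P_\lambda$ form a basis of the symmetric polynomials ([M], Chapter III, §§1–2). The Kostka–Foulkes polynomials are defined by $s_\eta=\sum_\lambda K_{\eta\lambda}(t)P_\lambda$, for any $n\ge|\eta|$.

### 1.2. The polynomials $\mathcal P_{\lambda\mu}(t)$ and $\mathcal R_{\lambda\mu}(t)$

Let $\mu=(\mu_1,\dots,\mu_r)$ be a composition, with zero parts allowed, and take $n\ge|\mu|$. The Kostka numbers $K_{\eta\mu}$ satisfy $h_\mu=\sum_\eta K_{\eta\mu}s_\eta$ and $e_\mu=\sum_\eta K_{\eta\mu}s_{\eta'}$ ([M], Chapter I, §6). Hence

$$h_{\mu_1}\cdots h_{\mu_r}=\sum_\lambda\mathcal P_{\lambda\mu}(t)P_\lambda,\qquad 
e_{\mu_1}\cdots e_{\mu_r}=\sum_\lambda\mathcal R_{\lambda\mu}(t)P_\lambda.\tag{1.4}$$

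**Remark.** The modified Hall–Littlewood polynomials are $Q'_\lambda(Y;t)=Q_\lambda(Y/(1-t);t)$. In infinitely many variables, the Cauchy identity ([M], Chapter III, (4.4)) gives

$$\sum_\lambda Q'_\lambda(Y;t)P_\lambda(X)=\prod_{i,j}(1-x_iy_j)^{-1}=\sum_\mu m_\mu(Y)h_\mu(X).$$

So (1.4) yields $Q'_\lambda=\sum_\mu\mathcal P_{\lambda\mu}(t)m_\mu$, summed over partitions $\mu$. This interpretation is not used in the proofs.

## §2. Main results

### 2.1. Formula for modified Hall–Littlewood polynomials

Let $\lambda$ be a partition and $\mu=(\mu_1,\dots,\mu_r)$ a composition with $|\lambda|=|\mu|$. Denote by $\mathrm{Fl}(\lambda,\mu)$ the set of flags of partitions

$$\emptyset=\nu^{(0)}\subset\nu^{(1)}\subset\cdots\subset\nu^{(r)}=\lambda',\qquad |\nu^{(k)}|=\mu_1+\cdots+\mu_k.$$

**Theorem 2.1** ([HKKOTY], [Ki]). *We have*

$$\sum_\eta K_{\eta\mu}K_{\eta\lambda}(t)=\sum_{\nu\in\mathrm{Fl}(\lambda,\mu)}t^{c(\nu)}\prod_{k=1}^{r-1}\prod_{i\ge1}
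\begin{bmatrix}\nu^{(k+1)}_i-\nu^{(k)}_{i+1}\\ \nu^{(k)}_i-\nu^{(k)}_{i+1}\end{bmatrix},\tag{2.1}$$

*where*

$$c(\nu)=\sum_{k=0}^{r-1}\sum_{i\ge1}\binom{\nu_i^{(k+1)}-\nu_i^{(k)}}2.$$

The proof is in Subsection 3.1.

**Example.** For $\lambda=\mu=(2,2)$ there are two flags. The one with $\nu^{(1)}=(1,1)$ contributes $1+t$, and the one with $\nu^{(1)}=(2)$ contributes $t^2$. On the left, $\eta=(2,2),(3,1),(4)$ contribute $1,t,t^2$.

### 2.2. Formula for the transition matrix $M(e,P)$

**Theorem 2.2** ([HKKOTY], [Ki]). *We have*

$$\sum_\eta K_{\eta\mu}K_{\eta'\lambda}(t)=\sum_{\nu}\prod_{k=1}^{r-1}\prod_{i\ge1}
\begin{bmatrix}\nu^{(k+1)}_i-\nu^{(k+1)}_{i+1}\\ \nu^{(k)}_i-\nu^{(k+1)}_{i+1}\end{bmatrix},\tag{2.2}$$

*where $\nu$ runs over the flags in $\mathrm{Fl}(\lambda,\mu)$ for which every $\nu^{(k)}/\nu^{(k-1)}$ is a horizontal strip.*

The proof is in Subsection 3.2.

## §3. Proofs of Theorems 2.1 and 2.2

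We write monomials as words in their exponents. Let $\mathcal A$ be the associative algebra with generators $u_0,u_1,u_2,\dots$ and defining relations

$$u_iu_{i+1}=t\,u_{i+1}u_i\qquad(i\ge0).\tag{3.1}$$

Let $\mathcal A_n$ be the span of the words of length $n$, and put $v_i=u_i-u_{i+1}$. The divided powers $a^{(m)}=a^m/[m]!$ of any element $a$ satisfy

$$a^{(m)}a^{(k)}=\begin{bmatrix}m+k\\ m\end{bmatrix}a^{(m+k)}.\tag{3.2}$$

For a partition $\lambda$ with multiplicities $m_i=m_i(\lambda)$, define two elements of $\mathcal A_n$:

$$U_\lambda=\cdots u_2^{(m_2)}u_1^{(m_1)}u_0^{(m_0)},\qquad 
V_\lambda=\cdots v_2^{(m_2)}v_1^{(m_1)}v_0^{(m_0)}.$$

**Lemma 3.1.** *The rule $\Phi(u_{\alpha_1}\cdots u_{\alpha_n})=\operatorname{Sym}(x^\alpha)$ defines a linear map on $\mathcal A_n$, and*

$$\Phi(U_\lambda)=P_\lambda,\qquad \Phi(V_\lambda)=E\,P_\lambda,\qquad\text{where } E=\prod_{j=1}^n(1-x_j).\tag{3.3}$$

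*Proof.* A relation (3.1) placed at positions $p,p+1$ of a word corresponds to a polynomial $f\cdot(x_{p+1}-tx_p)$, where $f$ is a monomial symmetric in $x_p,x_{p+1}$. After multiplication by $\prod_{i<j}(x_i-tx_j)$, this polynomial becomes symmetric in $x_p,x_{p+1}$. So the alternating sum in (1.2) vanishes, and $\Phi$ is well defined.

The first equality in (3.3) is the definition (1.3). Replacing $u_i$ by $v_i$ at position $j$ multiplies the corresponding monomial by $1-x_j$. Doing so at all positions multiplies it by the symmetric polynomial $E$, which gives the second equality. ∎

Since $E^{-1}=\sum_dh_d$ and $E=\sum_d(-1)^de_d$, the two Pieri rules will follow by expanding $U$ in terms of $V$, and $V$ in terms of $U$.

### 3.1. Proof of Theorem 2.1

**Lemma 3.2.** *For every partition $\kappa$ and every $d\ge0$,*

$$h_dP_\kappa=\sum_{\lambda\supset\kappa,\ |\lambda/\kappa|=d}g_{\lambda/\kappa}P_\lambda,\qquad 
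g_{\lambda/\kappa}=\prod_{i\ge1}t^{\binom{\lambda'_i-\kappa'_i}2}\begin{bmatrix}\lambda'_i-\kappa'_{i+1}\\ \kappa'_i-\kappa'_{i+1}\end{bmatrix}.\tag{3.4}$$

We first deduce the theorem, as in [Ki]. Take $n\ge|\mu|$ and multiply $P_\emptyset=1$ successively by $h_{\mu_1},\dots,h_{\mu_r}$. By (1.4) and (3.4),

$$\mathcal P_{\lambda\mu}(t)=\sum\ \prod_{k=0}^{r-1}g_{\lambda^{(k+1)}/\lambda^{(k)}},\tag{3.5}$$

summed over chains $\emptyset=\lambda^{(0)}\subset\cdots\subset\lambda^{(r)}=\lambda$ with $|\lambda^{(k)}/\lambda^{(k-1)}|=\mu_k$. Let $\nu^{(k)}$ be the conjugate of $\lambda^{(k)}$. The $t$-binomial coefficients with $k=0$ equal $1$, so (3.5) is (2.1).

*Proof of Lemma 3.2.* **One block.** By $u_i=v_i+u_{i+1}$ and (3.1),

$$u_i^{m+1}=u_i^m\,v_i+t^m\,u_{i+1}\,u_i^m.\tag{3.6}$$

Thus $u_i^m=\prod_{j=0}^{m-1}(R+t^jL)\cdot1$, where $R$ is right multiplication by $v_i$ and $L$ is left multiplication by $u_{i+1}$. These two operators commute. Applying (1.1) and dividing by $[m]!$, we get

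$$u_i^{(m)}=\sum_{l=0}^mt^{\binom l2}\,u_{i+1}^{(l)}\,v_i^{(m-l)}.\tag{3.7}$$

**All blocks.** Put $m_i=m_i(\kappa)$ and choose $N>\kappa_1$. We expand $U_\kappa=u_{N-1}^{(m_{N-1})}\cdots u_0^{(m_0)}$ from right to left, starting with $k_0=0$. At step $i$, the block $u_i^{(m_i)}$ is followed by a factor $u_i^{(k_i)}$ left by the previous step. By (3.2) and (3.7),

$$u_i^{(m_i)}u_i^{(k_i)}=\begin{bmatrix}m_i+k_i\\ m_i\end{bmatrix}\sum_{k_{i+1}=0}^{m_i+k_i}t^{\binom{k_{i+1}}2}\,u_{i+1}^{(k_{i+1})}\,v_i^{(m_i+k_i-k_{i+1})}.$$

After the steps $i=0,\dots,N-1$ we have

$$U_\kappa=\sum_{k_1,\dots,k_N}\Bigg(\prod_{i=0}^{N-1}t^{\binom{k_{i+1}}2}\begin{bmatrix}m_i+k_i\\ m_i\end{bmatrix}\Bigg)\,
u_N^{(k_N)}\,v_{N-1}^{(m_{N-1}+k_{N-1}-k_N)}\cdots v_0^{(m_0+k_0-k_1)},\tag{3.8}$$

where the sum is subject to $0\le k_{i+1}\le m_i+k_i$.

Consider the terms with $k_N=0$, and put $\lambda'_i=\kappa'_i+k_i$, with $k_i=0$ for $i>N$. Then

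$$m_i+k_i=\lambda'_i-\kappa'_{i+1},\qquad m_i+k_i-k_{i+1}=\lambda'_i-\lambda'_{i+1}.$$

The summation conditions therefore say exactly that $\lambda$ is a partition containing $\kappa$, with at most $n$ parts and $\lambda_1<N$. The term indexed by $\lambda$ is $g_{\lambda/\kappa}V_\lambda$.

A term with $k_N>0$ begins with $u_N$, so its image under $\Phi$ has no component of degree below $N$. Apply $\Phi$ to (3.8) and let $N\to\infty$. By (3.3) we obtain the identity of formal power series

$$P_\kappa=E\sum_{\lambda\supset\kappa}g_{\lambda/\kappa}P_\lambda .$$

Multiplying by $E^{-1}=\sum_dh_d$ and comparing degrees gives (3.4). ∎

This completes the proof of Theorem 2.1.

**Example.** Take $n=2$ and $\kappa=(1)$. The first step gives $u_1u_0=u_1v_0+(1+t)u_1^{(2)}$, and the second uses

$$u_1=v_1+u_2,\qquad u_1^{(2)}=v_1^{(2)}+u_2v_1+t\,u_2^{(2)}.$$

Continuing and collecting the terms with $|\lambda|=4$, we find

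$$h_3P_{(1)}=P_{(4)}+(1+t)P_{(3,1)}+t(1+t)P_{(2,2)}.$$

**Remark.** Apart from the debt to Lascoux described in the Introduction, the proof draws on the following known ideas.

- Relation (3.1) is the simplest of the classical straightening rules ([M], Chapter III, §2, Example 2; [La], §2).
- Writing $P_\lambda$ as a product of one-variable factors is the shuffle algebra point of view, see e.g. [Ne].
- Since $v_iu_{i+1}=t\,u_{i+1}v_i+(t-1)u_{i+1}^2$, identity (3.7) is the case $q=t$, $h=t-1$ of Benaoum's binomial formula [Be].
- Povolotsky [Po] used a noncommutative binomial formula in a similar way, to reduce many-particle equations to a two-particle relation in the Bethe ansatz.

### 3.2. Proof of Theorem 2.2

Here the argument is essentially the known one, cf. [La], §3. If $ab=t\,ba$, then $(a+b)^{(m)}=\sum_kb^{(k)}a^{(m-k)}$. This is Schützenberger's binomial formula, see [Ko], Proposition 2.1. By (3.1) it applies to $a=u_i$ and $b=-u_{i+1}$. With $m_i=m_i(\kappa)$, it gives

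$$v_i^{(m_i)}=\sum_{k_{i+1}=0}^{m_i}(-1)^{k_{i+1}}\,u_{i+1}^{(k_{i+1})}\,u_i^{(m_i-k_{i+1})}.$$

Substitute this into $V_\kappa$, and again put $k_0=0$ and $\lambda'_i=\kappa'_i+k_i$. The conditions $0\le k_{i+1}\le m_i$ become $\kappa'_{i+1}\le\lambda'_{i+1}\le\kappa'_i$. They say that $\lambda$ has at most $n$ parts and that $\lambda'/\kappa'$ is a horizontal strip.

The two powers of $u_i$ in each term are adjacent, and (3.2) merges them:

$$u_i^{(m_i-k_{i+1})}u_i^{(k_i)}=\begin{bmatrix}\lambda'_i-\lambda'_{i+1}\\ \kappa'_i-\lambda'_{i+1}\end{bmatrix}u_i^{(m_i(\lambda))}.$$

The coefficient is $1$ for $i=0$, and the total sign of the term is $(-1)^{|\lambda/\kappa|}$. Applying $\Phi$ and comparing degrees, we recover the rule of [M], Chapter III, (3.2):

$$e_dP_\kappa=\sum_\lambda\ \prod_{i\ge1}\begin{bmatrix}\lambda'_i-\lambda'_{i+1}\\ \kappa'_i-\lambda'_{i+1}\end{bmatrix}P_\lambda,\tag{3.9}$$

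summed over $\lambda$ such that $\lambda'/\kappa'$ is a horizontal strip of size $d$.

Now take $n\ge|\mu|$, multiply $P_\emptyset=1$ successively by $e_{\mu_1},\dots,e_{\mu_r}$, and use (1.4) and (3.9). The first step has coefficient $1$, and the remaining steps give (2.2). ∎
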